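# A short proof of sharp decoupling for three-dimensional quadratic surfaces in ℝ⁶

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Oh's sharp $\ell^pL^p$ decoupling theorem for nondegenerate three-dimensional quadratic surfaces in $\mathbb R^6$. Linear changes of variables bring every such surface arbitrarily close to one of two models. On these models, transversality is separation in a single coordinate, and a single elementary induction handles both. No earlier decoupling theorem is used, not even the one for the parabola.

## 1. Introduction

A *quadratic map* $\Phi:\mathbb R^d\to\mathbb R^d$ has the form $\Phi(\xi)=B(\xi,\xi)$, with $B$ symmetric and bilinear. It is *nondegenerate* if its Jacobian determinant is not identically zero, that is, if $B(u,\cdot)$ is invertible for some $u$.

Let $d=3$. For integrable $g$ and $\theta\subset[0,1]^3$, put
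$$E_\theta g(X)=\int_\theta g(\xi)\,e^{2\pi i X\cdot(\xi,\Phi(\xi))}\,d\xi,\qquad X\in\mathbb R^6 .$$
Fix any $\kappa>6$. For $N\ge1$ let $W(X)=(1+|X-X_0|/N)^{-\kappa}$. Let $D_\Phi(N,p)$ be the least constant such that, for all $g$ and $X_0$,
$$\|E_{[0,1]^3}g\|_{L^p(W)}\le D_\Phi(N,p)\Big(\sum_\theta\|E_\theta g\|_{L^p(W)}^p\Big)^{1/p}.$$
Here $\theta$ runs over the cubes of the grid $N^{-1/2}\mathbb Z^3$, intersected with $[0,1]^3$.

**Theorem 1** (Oh [Oh, Theorem 1.1]). *Let $\Phi:\mathbb R^3\to\mathbb R^3$ be a nondegenerate quadratic map, $2\le p<\infty$ and $\varepsilon>0$.*

1. *For all $N\ge1$,*
$$D_\Phi(N,p)\lesssim_{\Phi,p,\varepsilon,\kappa} N^\varepsilon\max\big(N^{\frac32-\frac6p},\,N^{1-\frac2p}\big).$$
2. *If $\Phi$ does not vanish identically on any two-dimensional plane, then for all $N\ge 1$,*
$$D_\Phi(N,p)\lesssim_{\Phi,p,\varepsilon,\kappa} N^\varepsilon\max\big(N^{\frac32-\frac6p},\,N^{\frac32(\frac12-\frac1p)}\big).$$

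Up to the factor $N^\varepsilon$, part 2 is known to be sharp, and so is part 1 when $\Phi$ vanishes on a plane; see [Oh, GOZZ].

### Previous proofs

I know of three proofs.

- Oh [Oh] follows the method of Bourgain and Demeter [BD]. He uses a bilinear Kakeya inequality, wave packets and lower-dimensional decoupling. The main difficulty is that two frequencies fail to be transverse when their difference lies on the cubic cone $\{\det B(\xi,\cdot)=0\}$. He decouples near this cone by stratifying it and repeatedly approximating the strata by tangent planes.
- Guo and Zorin-Kranich [GZ] reprove the critical estimate in part 2 within a unified framework. They use Brascamp–Lieb transversality, ball inflation, and decoupling near hyperplanes, graphs and varieties.
- Guo, Oh, Zhang and Zorin-Kranich [GOZZ] find the decoupling exponents of all tuples of quadratic forms, using scale-dependent Brascamp–Lieb inequalities. This is the most general known result.

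Simpler proofs of decoupling are known for the parabola and the moment curve [Li, GLYZ, CDW]. The difficulty with the cubic cone does not arise for curves.

### What is new

The contribution is a proof of Theorem 1, at full strength, that avoids the cubic cone. We show that it suffices to treat
$$\Psi_1(x,y,z)=(x^2,\,2xy,\,2xz)\qquad\text{and}\qquad\Psi_2(x,y,z)=(x^2,\,2xy,\,2xz+y^2)$$
for parts 1 and 2 respectively. The reduction of part 2 to $\Psi_2$ is the main new step. For both maps, the cubic cone is just the plane $x=0$. One induction then proves decoupling for the parabola $\Psi_0(x)=x^2$, for $\Psi_1$ and for $\Psi_2$.

The analytic inputs are the theorems of Plancherel, Fubini and Riesz–Thorin and the inequalities of Hölder and Young. The proof uses no Kakeya or Brascamp–Lieb inequality, wave packets, ball inflation or decoupling near curved varieties.

Several ideas are borrowed, although everything used is proved below.

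- The perturbation argument in Lemma 3 goes back to Pramanik and Seeger [PS]; see also [BD, §7] and [GOZZ, §5].
- Over an algebraically closed field, the degenerations in Lemma 4 appear in the classification of nets of conics [AEI, Table 1]. The normal form $\Psi_1$ also appears in [Oh].
- In Section 4, Step 1 is a cylinder argument like that of [DGS]. Steps 2 and 3 adapt the decoupling form [Li, GLYZ] of Wooley's efficient congruencing [W]. Step 5 uses the simplest case of the Bourgain–Guth dichotomy [BG].

## 2. Notation and three standard facts

The letters $\delta,\rho,\sigma,\nu$ denote numbers in $\{1,\frac12,\frac14,\dots\}$. Let $\mathcal P_\delta$ be the partition of $[0,1)^d$ into dyadic cubes of side $\delta$. A cube $\theta$ has centre $c_\theta$, and $3\theta$ is the closed concentric cube with three times its side. The *spectrum* of a function is the support of its Fourier transform. We work with Schwartz functions until Section 5.

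Fix a quadratic map $\Phi$ and an exponent $p\ge2$. A *$\delta$-family* is a collection $(f_\theta)_{\theta\in\mathcal P_\delta}$ of functions on $\mathbb R^{2d}$ such that $f_\theta$ has spectrum in
$$U_\theta=\{(\xi,\eta):\ \xi\in3\theta,\ |\eta-\Phi(\xi)|\le\delta^2\}.$$
Write $f_E=\sum_{\theta\subset E}f_\theta$ and $f=\sum_\theta f_\theta$. If $\sigma\ge\delta$, then $(f_\tau)_{\tau\in\mathcal P_\sigma}$ is a $\sigma$-family.

Let $K(\delta)=K_\Phi(\delta)$ be the least constant such that every $\delta$-family satisfies
$$\|f\|_p^p\le K(\delta)\sum_\theta\|f_\theta\|_p^p .$$
It is finite by Hölder's inequality. Define
$$\Lambda_p(\Phi)=\inf\{\lambda:\ K_\Phi(\delta)\lesssim\delta^{-\lambda}\text{ for all }\delta\}.$$

An invertible affine change of the frequency variables multiplies all $L^p$ norms by the same factor. We use such changes freely.

**Rescaling.** For $a\in\mathbb R^d$ and $r>0$, the affine map
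$$A_{a,r}(\xi,\eta)=\big(a+r\xi,\ \Phi(a)+2rB(a,\xi)+r^2\eta\big)$$
multiplies $\eta-\Phi(\xi)$ by $r^2$. If $\tau=a+[0,\sigma)^d\in\mathcal P_\sigma$ and $\sigma\ge\delta$, then $A_{a,\sigma}^{-1}$ turns $(f_\theta)_{\theta\subset\tau}$ into a $(\delta/\sigma)$-family. Hence
$$\sum_{\tau\in\mathcal P_\sigma}\|f_\tau\|_p^p\le K(\delta/\sigma)\sum_{\theta\in\mathcal P_\delta}\|f_\theta\|_p^p,\qquad\text{and so}\qquad K(\delta)\le K(\sigma)K(\delta/\sigma).\tag{1}$$

**Regrouping.** The exact shape of the sets $U_\theta$ does not matter.

**Lemma 2.** *Let $\lambda>\Lambda_p(\Phi)$, $C\ge1$ and $0<r\le1$. Let the points $a_i$ be $r/C$-separated, with $|a_i|\le C$. If $F_i$ has spectrum in $\{|\xi-a_i|\le Cr,\ |\eta-\Phi(\xi)|\le Cr^2\}$, then*
$$\Big\|\sum_iF_i\Big\|_p^p\lesssim_{\Phi,p,\lambda,C}r^{-\lambda}\sum_i\|F_i\|_p^p .$$

*Proof.* After applying one fixed map $A_{a,s}$ and enlarging $C$, we may assume that all $a_i$ lie in $[0,1)^d$. If $Cr>1$, there are $O(1)$ terms and the claim is trivial. Otherwise choose $\delta$ with $Cr\le\delta<2Cr$. The functions $f_\theta=\sum_{a_i\in\theta}F_i$ form a $\delta$-family, and each is a sum of $O(1)$ terms. ∎

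**Flat decoupling.** Fix $\chi\in C_c^\infty$. Let $m_1,\dots,m_n$ be compositions of $\chi$ with invertible affine maps, and suppose that their supports have bounded overlap. Consider the operator
$$T(F_1,\dots,F_n)=\sum_i\check m_i*F_i .$$
Since $\|\check m_i\|_1=\|\check\chi\|_1$, Plancherel's theorem and Young's inequality give
$$\|T\|_{\ell^2L^2\to L^2}\lesssim1,\qquad\|T\|_{\ell^\infty L^\infty\to L^\infty}\lesssim n.\tag{2}$$
Now suppose that $F_1,\dots,F_n$ have spectra in boxes whose doubles have bounded overlap. Take $m_i$ equal to $1$ on the $i$-th box and supported in its double. The Riesz–Thorin theorem gives
$$\Big\|\sum_iF_i\Big\|_q^q\lesssim n^{q-2}\sum_i\|F_i\|_q^q,\qquad 2\le q<\infty.\tag{3}$$
The constant depends only on $q$, the dimension and the overlap.

## 3. Reduction to two models

Say that $\Phi$ *degenerates* to $\Psi$ if there are $G_t,H_t\in GL_3(\mathbb R)$ such that the coefficients of $\Phi_t=H_t^{-1}\circ\Phi\circ G_t$ converge to those of $\Psi$ as $t\to0^+$.

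**Lemma 3.** *If $\Phi$ degenerates to $\Psi$, then $\Lambda_p(\Phi)\le\Lambda_p(\Psi)$.*

*Proof.* Let $\lambda>\lambda'>\Lambda_p(\Psi)$. Suppose that $|\Phi_t-\Psi|\le\sigma^2$ on $[-1,2]^3$. Then Lemma 2 for $\Psi$, with $r=\sigma$ and $C=3$, applies to every $\sigma$-family for $\Phi_t$. Thus
$$K_{\Phi_t}(\sigma)\le C'\sigma^{-\lambda'},$$
with $C'$ independent of $t$ and $\sigma$.

Fix $\sigma<1$ so small that $C'\sigma^{-\lambda'}\le\sigma^{-\lambda}$. Then fix $t$ so small that $|\Phi_t-\Psi|\le\sigma^2$ on $[-1,2]^3$. Iterating (1) gives $K_{\Phi_t}(\delta)\lesssim\delta^{-\lambda}$ for all $\delta$.

Finally, the fixed linear map $(\xi,\eta)\mapsto(G_t^{-1}\xi,H_t^{-1}\eta)$ turns any $\delta$-family for $\Phi$ into functions to which Lemma 2 for $\Phi_t$ applies with $r=\delta$. Hence $\Lambda_p(\Phi)\le\Lambda_p(\Phi_t)\le\lambda$. ∎

**Lemma 4.** *Every nondegenerate quadratic map $\Phi:\mathbb R^3\to\mathbb R^3$ degenerates to $\Psi_1$. If $\Phi$ vanishes on no plane, it also degenerates to $\Psi_2$.*

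*Proof.* Call $u$ *regular* if $B(u,\cdot)$ is invertible. Regular vectors are dense, because $\det B(u,\cdot)$ is a nonzero polynomial. Extend a regular $u$ to a basis $u,v,w$. Then
$$\Phi(xu+tyv+tzw)=x^2B(u,u)+2xy\,tB(u,v)+2xz\,tB(u,w)+O(t^2).$$
In the basis $B(u,u),\,tB(u,v),\,tB(u,w)$, this is $\Psi_1+O(t)$. This proves the first claim.

Next suppose that, for some $u$ and $v$, the vectors
$$B(u,u),\quad B(u,v),\quad B(v,v)\tag{4}$$
are linearly independent. After a small perturbation, we may assume that $u$ is regular. Define $w$ by $B(u,w)=B(v,v)$. Then $u,v,w$ is a basis, since $B(u,\cdot)$ maps it to (4). Moreover,
$$\Phi(xu+tyv+t^2zw)=x^2B(u,u)+2xy\,tB(u,v)+(2xz+y^2)\,t^2B(v,v)+O(t^3).$$
In the basis $B(u,u),\,tB(u,v),\,t^2B(v,v)$, this is $\Psi_2+O(t)$.

It remains to show that if the vectors (4) are always dependent, then $\Phi$ vanishes on a plane. Write points as $(x,\omega)\in\mathbb R\times\mathbb R^2$. Choose coordinates in the source and the target so that $B((1,0),\cdot)$ is the identity. Then
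$$\Phi(x,\omega)=\big(x^2+q(\omega),\ 2x\omega+R(\omega)\big),$$
with $q$ and $R=(R_1,R_2)$ quadratic.

Dependence of (4) for $u=(1,0)$ and $v=(0,\omega)$ says that $\omega_1R_2=\omega_2R_1$. Hence $R(\omega)=2\ell(\omega)\omega$ for a linear form $\ell$. Taking $x+\ell(\omega)$ as the new first coordinate in the source, we get
$$\Phi(x,\omega)=\big(Q(x,\omega),\ 2x\omega\big)$$
for a quadratic form $Q$.

Now take $u=(0,\omega)$ and $v=(1,\omega')$. The vectors (4) are $(Q(0,\omega),0)$, $(*,\omega)$ and $(*,2\omega')$. Their determinant $2Q(0,\omega)\det(\omega,\omega')$ vanishes for all $\omega,\omega'$. So $Q(0,\cdot)=0$, and $\Phi$ vanishes on the plane $x=0$. ∎

## 4. Decoupling for the models

**Proposition 5.** *Let $(\Psi,d,p)$ be $(\Psi_0,1,6)$, $(\Psi_1,3,8)$ or $(\Psi_2,3,6)$. Then*
$$\Lambda_p(\Psi)\le\lambda_0:=d(p-4).$$

We give one argument for the three cases, taken in the listed order. The case $\Psi_2$ uses the case $\Psi_0$ in Step 1.

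*Proof.* Fix $\lambda>\lambda_0$. Note that $\lambda>2d$. We will prove the following.

**Claim.** *There is $\delta_0\le\frac12$ with the following property. If $\delta\le\delta_0$ and a $\delta$-family satisfies*
$$\sum_{\tau\in\mathcal P_\sigma}\|f_\tau\|_p^p\le\sigma^\lambda\qquad\text{for all }\delta\le\sigma\le\tfrac12,\tag{5}$$
*then $\|f\|_p\le1$.*

The Claim implies the proposition by induction. Choose $C_0$ such that $K(\delta)\le C_0\delta^{-\lambda}$ for the finitely many $\delta>\delta_0$. Let $\delta\le\delta_0$, and assume this bound at all larger scales. Normalize a nonzero $\delta$-family so that $\sum_\theta\|f_\theta\|_p^p=\delta^\lambda/C_0$. Then (1) gives (5), so $\|f\|_p\le1$. This says that $K(\delta)\le C_0\delta^{-\lambda}$.

We now prove the Claim. No constant below depends on $\delta$ or on the family.

Let $\nu\le\frac12$ be a scale to be chosen, and assume $\delta\le\nu$. A *slab* is a set
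$$S=[j\nu,(j+1)\nu)\times[0,1)^{d-1},\qquad j=0,\dots,\nu^{-1}-1.$$
Two slabs are *far* if they are neither equal nor adjacent. Two dyadic cubes of side at most $\nu$ are *far* if they lie in far slabs.

For each model, the matrix of $B(\zeta,\cdot)$ is triangular, with every diagonal entry equal to $\zeta_1$. If $S,S'$ are far and $\zeta,\zeta'\in S-S'$, then $|\zeta_1+\zeta_1'|\ge2\nu$. Since $\Psi(\zeta)-\Psi(\zeta')=B(\zeta+\zeta',\zeta-\zeta')$, we obtain
$$|\zeta-\zeta'|\lesssim_\nu|\Psi(\zeta)-\Psi(\zeta')|\qquad(\zeta,\zeta'\in S-S').\tag{6}$$
This is the only transversality we need.

**Step 1: a single slab.** For every slab $S$ and every $\varepsilon>0$,
$$\|f_S\|_p^p\lesssim_\varepsilon\nu^{-\lambda_0-\varepsilon}\sum_{\tau\in\mathcal P_\nu,\ \tau\subset S}\|f_\tau\|_p^p,\tag{7}$$
with a constant independent of $\nu$.

For $\Psi_0$ the sum has one term. For $\Psi_1$, apply (3) to the $\nu^{-2}$ boxes $3\tau\times[-C,C]^3$. The cost is $(\nu^{-2})^6=\nu^{-\lambda_0}$.

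For $\Psi_2$, first use (3) to split $S$ into the $\nu^{-1}$ rods
$$[x_0,x_0+\nu)\times[0,1)\times[z_0,z_0+\nu).$$
This costs $\nu^{-4}$. If $\tau$ lies in such a rod, then on $U_\tau$, with $\xi=(x,y,z)$,
$$\eta_3-2(x_0z+z_0x-x_0z_0)=y^2+2(x-x_0)(z-z_0)+O(\nu^2)=y^2+O(\nu^2).$$
Use the left side as a frequency coordinate in place of $\eta_3$, and freeze the four physical variables dual to $x,z,\eta_1,\eta_2$. Each $f_\tau$ becomes a function on $\mathbb R^2$. Its spectrum lies in the projection of the original spectrum, hence within $O(\nu^2)$ of the parabola and above the $y$-interval of $3\tau$.

Apply Lemma 2 with $\Lambda_6(\Psi_0)\le2$, and integrate in the frozen variables. This splits the rod into its cubes at cost $\nu^{-2-\varepsilon}$. The total cost is $\nu^{-6-\varepsilon}=\nu^{-\lambda_0-\varepsilon}$, which proves (7).

**Step 2: orthogonality.** Write $p=2k+2$, so that $k\in\{2,3\}$. For $\rho,\sigma\in[\delta,\nu]$ define
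$$M(\rho,\sigma)=\sum_{\substack{I\in\mathcal P_\rho,\ J\in\mathcal P_\sigma\\ I,J\text{ far}}}\int|f_I|^2|f_J|^{2k}.$$
We show that
$$M(\rho,\sigma)\lesssim_\nu M(\sigma^2,\sigma)\qquad\text{if }\rho\ge\sigma^2\ge\delta.\tag{8}$$

Fix far cubes $E\in\mathcal P_\rho$ and $J\in\mathcal P_\sigma$. Then $f_Ef_J^k=\sum_If_If_J^k$, where $I$ runs over the cubes of $\mathcal P_{\sigma^2}$ in $E$. Consider the linear map
$$L(\xi,\eta)=\eta-2B(c_J,\xi)=\Psi(\xi-c_J)-\Psi(c_J)+\big(\eta-\Psi(\xi)\big).$$
On $U_J$ it equals $-\Psi(c_J)+O(\sigma^2)$. On $U_I$ it equals $\Psi(c_I-c_J)-\Psi(c_J)+O(\sigma^2)$. So on the spectrum of $f_If_J^k$,
$$L=\Psi(c_I-c_J)-(k+1)\Psi(c_J)+O(\sigma^2).$$
By (6), a point of this spectrum determines $c_I$ up to $O_\nu(\sigma^2)$. The spectra therefore overlap $O_\nu(1)$ times, and Plancherel's theorem gives
$$\|f_Ef_J^k\|_2^2\lesssim_\nu\sum_{I\subset E}\|f_If_J^k\|_2^2 .$$
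Summing over $E$ and $J$ proves (8).

**Step 3: iteration.** For $\sigma\le\nu$ with $\sigma^2\ge\delta$, put $m(\sigma)=M(\sigma^2,\sigma)$. Since $|f_I|^2|f_J|^{2k}\le|f_I|^p+|f_J|^p$, hypothesis (5) gives
$$m(\sigma)\le\sigma^{2\lambda-d}+\sigma^{\lambda-2d}\le2.\tag{9}$$

Next, apply Hölder's inequality, in the sum and the integral together, to the identity
$$|f_I|^2|f_J|^{2k}=\big(|f_J|^2|f_I|^{2k}\big)^{1/k}\big(|f_J|^p\big)^{1-1/k}.$$
There are $\sigma^{-2d}$ cubes in $\mathcal P_{\sigma^2}$, so
$$m(\sigma)\le M(\sigma,\sigma^2)^{1/k}\Big(\sigma^{-2d}\sum_{J\in\mathcal P_\sigma}\|f_J\|_p^p\Big)^{1-1/k}.$$
If $\sigma^4\ge\delta$, then (8) gives $M(\sigma,\sigma^2)\lesssim_\nu m(\sigma^2)$. Together with (5), this yields
$$m(\sigma)\lesssim_\nu\sigma^\beta\, m(\sigma^2)^{1/k},\qquad\beta=(\lambda-2d)\Big(1-\frac1k\Big)>0 .$$

Apply this $n$ times and finish with (9). Provided that $\sigma^{2^{n+1}}\ge\delta$, we get
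$$m(\sigma)\lesssim_{\nu,n}\sigma^{\beta_n},\qquad\beta_n=\beta\sum_{j=0}^{n-1}\Big(\frac2k\Big)^j.\tag{10}$$
If $p=6$, then $k=2$ and $\beta_n\to\infty$. If $p=8$, then $k=3$ and $\beta_n\to2(\lambda-2d)>4d=\lambda_0$. In either case we fix $n$, depending only on $\lambda$ and the model, such that $\beta_n>\lambda_0$.

**Step 4: two far slabs.** Let $S,S'$ be far, and let $\sigma\le\nu$ satisfy $\sigma^{2^{n+1}}\ge\delta$. Write $f_Sf_{S'}=\sum f_If_J$, summed over $I,J\in\mathcal P_\sigma$ with $I\subset S$ and $J\subset S'$. There are at most $\sigma^{-2d}$ terms.

The spectrum of $f_If_J$ lies in a cube of side $O(\sigma)$ centred at $(c_I+c_J,\ \Psi(c_I)+\Psi(c_J))$. A point of the doubled cube determines, up to $O(\sigma)$, both $c_I+c_J$ and
$$\Psi(c_I-c_J)=2\Psi(c_I)+2\Psi(c_J)-\Psi(c_I+c_J).$$
By (6), it therefore determines $c_I$ and $c_J$ up to $O_\nu(\sigma)$. So the doubled cubes overlap $O_\nu(1)$ times.

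Thus (3) applies with $q=p/2$, at cost $(\sigma^{-2d})^{p/2-2}=\sigma^{-\lambda_0}$. We also have
$$|f_If_J|^{p/2}\le|f_I|^2|f_J|^{2k}+|f_J|^2|f_I|^{2k}.$$
Summing over the slabs, and then using (8) and (10), we obtain
$$\sum_{S,S'\text{ far}}\int|f_Sf_{S'}|^{p/2}\lesssim_\nu\sigma^{-\lambda_0}M(\sigma,\sigma)\lesssim_{\nu}\sigma^{-\lambda_0}m(\sigma)\lesssim_{\nu,n}\sigma^{\beta_n-\lambda_0}.\tag{11}$$

**Step 5: conclusion.** At a given point, let $S$ maximize $|f_S|$. At most three slabs are not far from $S$, and every other slab $S'$ satisfies $|f_{S'}|\le|f_Sf_{S'}|^{1/2}$. Hence
$$|f|\le3\max_S|f_S|+\nu^{-1}\max_{S,S'\text{ far}}|f_Sf_{S'}|^{1/2}.$$
Take $p$-th powers, replace the maxima by sums, and integrate. For the first term use (7) with $\varepsilon=(\lambda-\lambda_0)/2$, followed by (5). For the second use (11). The result is
$$\|f\|_p^p\le C_\lambda\,\nu^{(\lambda-\lambda_0)/2}+C_{\lambda,\nu}\,\sigma^{\beta_n-\lambda_0}.$$
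Choose $\nu$ so that the first term is at most $\frac12$. Then choose $\sigma\le\nu$ so that the second is at most $\frac12$. The Claim follows with $\delta_0=\sigma^{2^{n+1}}$. ∎

## 5. Proof of Theorem 1

Let $p_0=8$ in part 1 and $p_0=6$ in part 2. Lemmas 3 and 4 and Proposition 5 give
$$\Lambda_{p_0}(\Phi)\le3(p_0-4).\tag{12}$$
It remains to insert the weight and interpolate. Put $r=N^{-1/2}$.

Fix a nonzero Schwartz function $\phi\ge0$ on $\mathbb R^6$ with spectrum in the unit ball, and let
$$\psi=W^{1/p}*\big(N^{-6}\phi(\cdot/N)\big).$$
The ratio $W(X-Y)/W(X)$ lies between $(1+|Y|/N)^{-\kappa}$ and $(1+|Y|/N)^{\kappa}$. Hence $\psi^p$ is comparable to $W$, uniformly in $N$ and $X_0$. Also, $\psi$ has spectrum in the ball of radius $r^2$ about the origin.

Let $\theta$ be one of the grid cubes in the theorem, with lower corner $a_\theta$. The function $F_\theta=\psi\,E_\theta g$ belongs to $L^p$. Its spectrum lies in $A_{a_\theta,r}(V)$, where
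$$V=\{|\xi|\le C,\ |\eta-\Phi(\xi)|\le C\}$$
and $C$ depends only on $\Phi$. Choose $\chi\in C_c^\infty$ equal to $1$ near $V$. Form the operator $T$ of Section 2 with the $O(r^{-3})$ multipliers $m_\theta=\chi\circ A_{a_\theta,r}^{-1}$, whose supports have bounded overlap. Then $T\big((F_\theta)_\theta\big)=\psi\,E_{[0,1]^3}g$, and therefore
$$D_\Phi(N,p)\lesssim\|T\|_{\ell^pL^p\to L^p}.$$

By (2), the norm of $T$ is $O(1)$ at exponent $2$ and $O(r^{-3})$ at exponent $\infty$. At exponent $p_0$ it is $O_\varepsilon(r^{-(3-12/p_0)-\varepsilon})$. For Schwartz inputs this last bound follows from (12), Lemma 2 and Young's inequality, and it extends by density.

The Riesz–Thorin theorem now gives $D_\Phi(N,p)\lesssim r^{-\gamma-\varepsilon}$, where
$$\gamma=\begin{cases}3-\dfrac{12}p,& p\ge p_0,\\[2mm] 2-\dfrac4p,& 2\le p\le p_0=8,\\[2mm] 3\Big(\dfrac12-\dfrac1p\Big),& 2\le p\le p_0=6.\end{cases}$$
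Since $r=N^{-1/2}$, these are the bounds in Theorem 1. ∎
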